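# Supercritical causal maps: short proofs, and positive speed for every offspring law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The causal map of a plane tree is obtained by joining consecutive vertices of each level. For a supercritical Galton–Watson tree, Budzinski proved that this map is hyperbolic in a weak sense, identified its Poisson boundary, and showed that the random walk has positive speed when the tree has no leaves. We give short, self-contained proofs of all three theorems. The proof of positive speed also covers trees with leaves, as Budzinski conjectured. No moment assumption is needed.

## 1. Introduction

### The model

Let $\mu$ be an offspring law with mean in $(1,\infty]$, and let $T$ be a plane Galton–Watson tree with this law and root $\rho$. Write $|v|$ for the height of a vertex $v$, $c(v)$ for its number of children, and $T_v$ for the subtree formed by $v$ and its descendants. Let $L_h$ be the set of vertices at height $h$, and $T_{\le h}$ the tree cut at height $h$.

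The *causal map* $\mathcal C$ is obtained from $T$ by joining the vertices of each level $L_h$, $h\ge1$, in a cycle, following their planar order. The cycle is a loop or a double edge if the level has one or two vertices. The distance in $\mathcal C$ from $\rho$ to $v$ is $|v|$.

Let $(X_n)$ be the simple random walk on $\mathcal C$ started at $\rho$. At a vertex $v\neq\rho$ it chooses uniformly among $\deg v=c(v)+3$ *moves*: down to the parent, left, right, or up to one of the children.

We write $\mathbb P$ for the joint law of the **unconditioned** tree and the walk, and set
$$S=\{T\text{ is infinite}\},\qquad q=1-\mathbb P(S)<1,\qquad \mathbf P=\mathbb P(\,\cdot\mid S).$$
For a fixed tree, $P_x$ is the law of the walk started at $x$. The corresponding expectations are $\mathbb E$, $\mathbf E$ and $E_x$.

**The boundary.** Let $\partial T$ be the space of rays $\gamma=(\gamma_0=\rho,\gamma_1,\dots)$ of $T$. Two rays that are consecutive in the cyclic order are said to border a *gap*. There are countably many gaps. Identifying the two rays bordering each gap gives a space $\widehat\partial T$, with projection $\gamma\mapsto\widehat\gamma$.

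We give $\mathcal C\cup\widehat\partial T$ the topology of [B, §3.1]. Vertices are isolated. A basic neighbourhood of $\widehat\gamma$ is specified by two gaps not bordered by $\gamma$. It consists of the boundary points, and the vertices outside a ball, that lie strictly between these gaps on the side containing $\gamma$. We use only that this topology is Hausdorff and has the following property.

> **(N)** Every neighbourhood of $\widehat\gamma$ contains, for large $h$, the subtree $T_{\gamma_h}$ and the classes of all rays through $\gamma_h$.

Indeed, this holds as soon as $\gamma$ has split from the rays bordering the two gaps.

**Hyperbolicity.** A rooted plane graph is *weakly anchored hyperbolic* if there is a $k$ such that every geodesic triangle surrounding the root passes within distance $k$ of the root. A drawing of $T$ in the plane is *proper* if every bounded set meets finitely many edges.

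### The result

**Theorem.** *Let $\mu$ be any offspring law with mean in $(1,\infty]$.*

**(A)** *There is a constant $v_\mu>0$ such that $|X_n|/n\to v_\mu$, $\mathbf P$-almost surely.*

**(B)** *For $\mathbf P$-almost every $T$, the walk converges almost surely to a point $X_\infty\in\widehat\partial T$, whose law has full support and no atoms. Every bounded harmonic function on $\mathcal C$ has the form $x\mapsto E_x[g(X_\infty)]$ with $g$ bounded and Borel. Thus $\widehat\partial T$ realizes the Poisson boundary.*

**(C)** *For $\mathbf P$-almost every $T$, the map $\mathcal C$ is weakly anchored hyperbolic and contains a bi-infinite geodesic. The same holds for every connected, locally finite plane graph $M$ that contains $T$ as a properly drawn subgraph.*

### Previous results and what is new

Parts (C) and (B) are Theorems 1 and 2 of Budzinski [B]. Part (C) also includes his extension to trees whose faces are filled with arbitrary strips. Part (A) under the extra assumption $\mu(0)=0$ is his Theorem 3, and he conjectures in [B, §5] that this assumption is unnecessary. I know of no other proof of these theorems, and of no earlier proof of the conjecture.

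The new statement is (A) for $\mu(0)>0$. The simplifications are as follows.

| Step | In [B] | Here |
|---|---|---|
| The walk can stay in a subtree forever | Spinal decomposition, independent separating regions, planar duality, a transient dual tree | One test function (Lemma 1) |
| Positive speed | A half-plane model, an exploration algorithm, a bound $n^{1-o(1)}$, then tail estimates for regeneration times | Regeneration and one first-moment bound (Lemmas 2 and 3) |
| Poisson boundary | A crossing argument, separation of two walks, and a theorem of Hutchcroft and Peres [HP] | The same regeneration structure, without [HP] |
| Geodesics in general $M$ | Escaping sequences, a branching process with killing, a geometric induction | A union bound for a random ray |

We do not revisit the additional random walk results for i.i.d. strips in [B, §3.4].

Several ideas are borrowed.

- Lemma 1 is a version of the key proposition of [B, §3.2], where large degrees are also pruned. Using a planar coordinate as a function of finite energy goes back to Benjamini and Schramm [BS].
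- Regeneration is a standard method [LPP], also used in [B]. We regenerate in subtrees rather than half-planes.
- The plan for (A) is Aïdékon's for walks on trees [A, §2]: bound the expected number of visited vertices in a level, multiply by a Green function, and apply Fatou's lemma. Horizontal edges destroy the independence used there. The main new point is to restore it, by counting the subtrees that the walk *touches*.

### Tools

Besides martingale convergence (including Lévy's 0–1 law), the strong law of large numbers and the Jordan curve theorem, we use three textbook facts; see [LP, Chapters 2 and 5].

1. Under $\mathbf P$, the vertices $v$ with $T_v$ infinite form a Galton–Watson tree. Its offspring variable $c^*$ satisfies $c^*\ge1$ and $\mathbf P(c^*\ge2)>0$.
2. Let $R(x)$ be the effective resistance from $x$ to infinity. The walk started at $x$ makes on average $\deg(x)R(x)$ visits to $x$. Moreover, $R(x)$ is at most the energy of any unit flow from $x$ to infinity (Thomson's principle).
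3. Among functions with prescribed values outside a finite set, the one that is harmonic on that set minimizes $\mathcal E(f)=\sum_{\text{edges }uv}(f(u)-f(v))^2$ (Dirichlet's principle).

## 2. Staying in a subtree

### A random ray

In an infinite, locally finite tree $t$, build a ray from the root by moving at each step to a uniformly chosen child whose subtree is infinite. Let $w_t(v)$ be the probability that this *random ray* passes through $v$. Set
$$e_n(t)=\sum_{|v|=n}w_t(v)^2,\qquad e(t)=\sum_{n\ge0}e_n(t).$$
Sending $w_t(v)$ along the edge from the parent of $v$ to $v$ defines a unit flow of energy at most $e(t)$.

A vertex $v$ at height $n$ with $k\ge1$ eligible children contributes $w_t(v)^2/k$ to $e_{n+1}(t)$. So fact 1 gives, with $a=\mathbf E[1/c^*]<1$,
$$\mathbf E[e_n(T)]=a^n,\qquad \bar e:=\mathbf E[e(T)]=\frac1{1-a}<\infty. \tag{1}$$

### The killed walk

The *killed walk* on a plane tree $t$ starts at the root. At every vertex $v$, including the root, it chooses uniformly among the $c(v)+3$ moves. It is killed if it chooses down at the root, left at the leftmost vertex of a level, or right at the rightmost vertex of a level. Let $\beta(t)$ be the probability that it is never killed. If $t$ is finite, then $\beta(t)=0$.

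For $v\ne\rho$, say that a move in $\mathcal C$ from a vertex of $T_v$ *exits* $T_v$ if it would kill the killed walk on $T_v$. Thus the walk on $\mathcal C$ started at $v$, run until it exits $T_v$, is the killed walk on $T_v$.

**Lemma 1.** $p:=\mathbb E[\beta(T)]>0$.

*Proof.* Choose $K$ with $\sum_{i\le K}i\mu(i)>1$. Delete the strict descendants of every vertex with more than $K$ children. What remains is a supercritical Galton–Watson tree $T'$. By (1) applied to $T'$, with positive probability $T'$ is infinite and $e(T')<\infty$. We show that $\beta(T)>0$ on this event.

Extend $w=w_{T'}$ by zero to $T$. If $w(v)>0$, then $c(v)\le K$. Let $G$ be $\mathcal C$ with the edge from the rightmost to the leftmost vertex of each level removed. Let $B$ be the set of leftmost and rightmost vertices of all levels, including $\rho$.

For each $n$, tile $[0,1]$ from left to right by closed intervals $I_v$, $v\in L_n$, of lengths $w(v)$. Some intervals may be single points. Define
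$$f(v)=\min_{z\in I_v}\min(z,1-z).$$
Then $f=0$ on $B$. The interval of a child lies in that of its parent, and the intervals of horizontal neighbours in $G$ share an endpoint. Hence $|f(u)-f(v)|\le\max(w(u),w(v))$ for every edge $uv$ of $G$. The energy of $f$ in $G$ therefore satisfies
$$\mathcal E(f)\le\sum_v(c(v)+2)\,w(v)^2\le(K+2)\,e(T')<\infty .$$

Let $f_n$ equal $f$ on $B\cup\{v:|v|\ge n\}$ and be harmonic in $G$ elsewhere. By fact 3, $\mathcal E(f_n)\le\mathcal E(f)$. Write $v^-$ for the parent of $v$. Summing the increments of $f_n$ along the random ray and averaging gives
$$\sum_{v\in L_n}w(v)f(v)=\sum_{1\le|v|\le n}w(v)\big(f_n(v)-f_n(v^-)\big). \tag{2}$$
The left side is a lower Riemann sum with mesh at most $\sqrt{e_n(T')}\to0$. It converges to $\int_0^1\min(z,1-z)\,dz=1/4$.

Suppose that $\beta(T)=0$. The killed walk can climb to any vertex, and outside $B$ it moves as simple random walk on $G$ and cannot be killed. So simple random walk on $G$ hits $B$ almost surely, from every starting point. For $n\ge|v|$, the value $f_n(v)\ge0$ is at most the probability that this walk, started at $v$, reaches $L_n$ before $B$. Hence $f_n\to0$ pointwise.

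For fixed $m$, the terms with $|v|\le m$ on the right of (2) therefore tend to $0$. By Cauchy–Schwarz, the other terms sum to at most
$$\Big(\mathcal E(f)\sum_{|v|>m}w(v)^2\Big)^{1/2},$$
which is arbitrarily small for large $m$. This contradicts the limit $1/4$. ∎

## 3. Regeneration

Let $\sigma_h$ be the hitting time of $L_h$. It is almost surely finite if $L_h\neq\emptyset$. Let $\mathcal F_h$ be generated by $T_{\le h}$ and the moves made up to time $\sigma_h$. These $\sigma$-fields increase, and together they determine the tree and the walk.

For $h\ge1$ with $L_h\ne\emptyset$, put $V_h=X_{\sigma_h}$. Let $W_h$ be the pair consisting of $T_{V_h}$ and the walk from time $\sigma_h$ until it exits $T_{V_h}$. Let $Q$ be the law of an unconditioned Galton–Watson tree together with its killed walk. Up to time $\sigma_h$, the walk uses only $T_{\le h}$. So the branching and Markov properties give:
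$$\text{on }\{L_h\neq\emptyset\},\text{ the law of }W_h\text{ under }\mathbb P(\,\cdot\mid\mathcal F_h)\text{ is }Q. \tag{3}$$
It follows that
$$\text{if }Q(A)>0,\text{ then }\mathbf P\text{-a.s. }W_h\in A\text{ for infinitely many }h. \tag{4}$$
Indeed, for $h\ge m$ we have $\mathbb P(\exists k\ge m:W_k\in A\mid\mathcal F_h)\ge Q(A)$ on $S$. Let $h\to\infty$ and apply Lévy's 0–1 law.

Let $\mathcal N$ be the event that the killed walk is never killed, so that $Q(\mathcal N)=p>0$. Call $h$ a *regeneration level* if $W_h\in\mathcal N$. By (4), there are $\mathbf P$-a.s. infinitely many such levels $r_1<r_2<\cdots$. Outside $S$ there are almost surely none.

The vertices $V_{r_j}$ lie on a single ray $\xi$, which is characterized by the property that
$$\text{for every }h,\quad X_n\in T_{\xi_h}\text{ for all large }n. \tag{5}$$
For $j\geq1$, define
$$\ell_j=r_{j+1}-r_j,\qquad s_j=\sigma_{r_{j+1}}-\sigma_{r_j},\qquad D_j=\prod_{r_j\le h<r_{j+1}}\deg\xi_h .$$

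**Lemma 2.** *Under $\mathbf P$, the triples $\zeta_j=(\ell_j,s_j,D_j)$ are i.i.d., and $\mathbf E[\ell_1]\le1/p$.*

*Proof.* Suppose that $h$ is a regeneration level. Then $h'<h$ is one if and only if the walk does not exit $T_{V_{h'}}$ between times $\sigma_{h'}$ and $\sigma_h$. Indeed, in that case $T_{V_h}\subset T_{V_{h'}}$, and a move that does not exit the smaller tree does not exit the larger one.

Consequently $\{r_j=h\}$ is the intersection of an $\mathcal F_h$-event with $\{W_h\in\mathcal N\}$. On this intersection, $\zeta_1,\dots,\zeta_{j-1}$ agree with $\mathcal F_h$-measurable variables. Apply (3) and sum over $h$. This shows that under $\mathbf P$, the pair $W_{r_j}$ has law $Q(\,\cdot\mid\mathcal N)$ and is independent of $(\zeta_1,\dots,\zeta_{j-1})$. Since $\zeta_j$ is a fixed function of $W_{r_j}$, the triples are i.i.d.

By the strong law, the proportion of regeneration levels in $\{1,\dots,n\}$ tends to $1/\mathbf E[\ell_1]$, where $1/\infty=0$. By (3), each $h\ge1$ is a regeneration level with $\mathbf P$-probability $p\,\mathbb P(L_h\ne\emptyset)/\mathbb P(S)\ge p$. Bounded convergence gives $1/\mathbf E[\ell_1]\ge p$. ∎

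## 4. Positive speed

Here $R(x)$ is the resistance from $x$ to infinity in $\mathcal C$.

**Lemma 3.** *For every $h\ge1$,*
$$\mathbb E\Big[\mathbf 1_S\sum_{x\in L_h}\mathbf 1_{\{x\text{ is visited}\}}R(x)\Big]\le C:=\frac1p\sum_{k\ge0}(k+1)(k+\bar e)\,q^k<\infty ,$$
*where $0^0=1$.*

*Proof.* Throughout the proof we condition on $T_{\le h}$, with $L_h\neq\emptyset$. The trees $T_y$, $y\in L_h$, are then independent Galton–Watson trees, arranged in a cycle. Generate the walk from i.i.d. uniform variables $U_1,U_2,\dots$, independent of $T$. The variable $U_n$ selects the $n$-th move from the list: down, left, right, first child, second child, and so on.

A horizontal step that exits one of these trees scans the following trees in cyclic order, in the direction of the move. It *passes over* those that have no vertex at the current height, and lands in the first one that has such a vertex.

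Say that a step *touches* $y\in L_h$ if it ends in $T_y$ or passes over $T_y$. Let $A_y$ be the event that some step touches $y$. For $J\subset L_h$, let $A_J=\bigcup_{y\in J}A_y$. The proof rests on the following observation.

> **(I)** Fix $(U_n)$ and the trees $T_y$, $y\notin J$. Then the time of the first step that touches $J$ (possibly infinite), the trajectory before that step, and the move selected for that step do not depend on the trees $T_y$, $y\in J$.

This follows by induction on the steps. As long as $J$ is untouched, the walker is outside the trees indexed by $J$, so they do not affect the move selected. A vertical move, or a move below level $h$, has the same endpoint whatever those trees are. Any other horizontal move either lands without consulting them, or reaches one of them in its scan. In the latter case it touches $J$, whatever that tree is.

In particular, $A_J$ is independent of $(T_y)_{y\in J}$.

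*Step 1: few trees are touched.* Fix $y$. Condition on $A_y$, on the other trees, and on the variables $U_n$ up to and including the first step that touches $y$. By (I), $T_y$ is still a Galton–Watson tree, and the later $U_n$ are still independent and uniform.

That step goes to a known height $h+j$ with $j\ge0$. With probability at least $1-q$, the tree $T_y$ reaches this height. The step then ends at the leftmost or rightmost vertex $v$ of $T_y$ at this height, with $v=y$ if $j=0$. This vertex is determined by the first $j$ generations of $T_y$, so $T_v$ is again a Galton–Watson tree. Thus, with conditional probability $p$, the walk never exits $T_v$. Hence
$$\mathbb P(X_n\in T_y\text{ for all large }n)\ge p(1-q)\,\mathbb P(A_y).$$
The events on the left are disjoint for different $y$. Therefore
$$\sum_{y\in L_h}\mathbb P(A_y)\le\frac1{p(1-q)}. \tag{6}$$

*Step 2: inserting the resistances.* For $x\in L_h$ and $0\le k<\#L_h$, let $x+k$ be the $k$-th vertex to the right of $x$ in cyclic order. Put $J(x,k)=\{x,\dots,x+k\}$. Define
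$$Y_{x,k}=k+e(T_{x+k})$$
if $T_x,\dots,T_{x+k-1}$ are finite and $T_{x+k}$ is infinite, and $Y_{x,k}=0$ otherwise. This variable depends only on the trees indexed by $J(x,k)$. Its mean is $q^k(1-q)(k+\bar e)$.

On $S$, send a unit flow from $x$ rightwards along level $h$ to the first vertex with an infinite subtree. Continue it up that subtree by the flow of Section 2. Thomson's principle gives $R(x)\le\sum_kY_{x,k}$. Also, if $x$ is visited then $A_{J(x,k)}$ occurs for every $k$. By (I), the expectation in the lemma is therefore at most
$$\sum_k\sum_x\mathbb E\big[\mathbf 1_{A_{J(x,k)}}Y_{x,k}\big]
=\sum_k q^k(1-q)(k+\bar e)\sum_x\mathbb P\big(A_{J(x,k)}\big).$$
For fixed $k$, each $y$ lies in exactly $k+1$ of the sets $J(x,k)$. So the inner sum on the right is at most $(k+1)\sum_y\mathbb P(A_y)$, and (6) completes the proof. ∎

**Proof of (A).** Up to time $\sigma_n$, the number of up moves exceeds the number of down moves by $n$. Counting moves up to that time,
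$$\sigma_n=n+2\,\#\{\text{down moves}\}+\#\{\text{left moves}\}+\#\{\text{right moves}\}.$$
All the moves counted on the right start from levels $1,\dots,n-1$.

Given an infinite tree $T$, fact 2 shows that each particular move from $x$ is made on average $P_\rho(x\text{ is visited})\,R(x)$ times during the whole walk. Lemma 3 now gives
$$\mathbb E[\mathbf 1_S\,\sigma_n]\le(1+4C)\,n .$$
By Fatou's lemma, $\liminf\sigma_n/n<\infty$, $\mathbf P$-almost surely.

For $r_j\le n<r_{j+1}$ we have $\sigma_n/n\ge\sigma_{r_j}/r_{j+1}$. By Lemma 2 and the strong law, this lower bound tends to $\mathbf E[s_1]/\mathbf E[\ell_1]$. Hence $\mathbf E[s_1]<\infty$.

Finally, if $\sigma_{r_j}\le n<\sigma_{r_{j+1}}$, then $r_j\le|X_n|<r_{j+1}$. The strong law gives
$$\frac{|X_n|}{n}\longrightarrow v_\mu:=\frac{\mathbf E[\ell_1]}{\mathbf E[s_1]}>0\qquad\mathbf P\text{-a.s.}\qquad∎$$

## 5. The Poisson boundary

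We prove (B), using only Sections 2 and 3.

By Fubini's theorem, a $\mathbf P$-almost sure statement holds $P_\rho$-almost surely for almost every $T$. Call an event *invariant* if it is unchanged by deleting the first step of the path. An invariant event of full $P_\rho$-probability has full $P_x$-probability for every $x$, since $x$ is visited with positive probability. For an invariant event $A$, the function $u_A(x)=P_x(A)$ is harmonic, and Lévy's 0–1 law gives
$$u_A(X_n)\to\mathbf 1_A\qquad P_\rho\text{-a.s.} \tag{7}$$

**Convergence.** The ray $\xi$ defined by (5) is an invariant function of the path. By (5) and (N), $X_n\to X_\infty:=\widehat\xi$.

**No atoms.** Call $v$ a *fork* if it has two distinct children $v',v''$ with
$$\min\big(\beta(T_{v'}),\beta(T_{v''})\big)\ge\varepsilon\,(c(v)+3).$$
By Lemma 1, we can fix $\varepsilon>0$ so that the root is a fork with positive probability. By (4), $V_h$ is then a fork for infinitely many $h$, $\mathbf P$-almost surely.

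For the walk started at a fork $v\neq\rho$, the ray $\xi$ passes through each of $v'$ and $v''$ with probability at least $\varepsilon$. So $P_v(\xi=\gamma)\le1-\varepsilon$ for every ray $\gamma$. Applying (7) to $A=\{\xi=\gamma\}$ gives $P_\rho(\xi=\gamma)=0$. Thus $\xi$ has no atoms, and neither does $\widehat\xi$.

**Full support.** We have just seen that, almost surely on $S$, the tree contains a fork, and hence a vertex $z\ne\rho$ with $\beta(T_z)>0$. By the branching property, almost surely every infinite subtree $T_v$ contains such a vertex $z$. With positive probability the walk reaches $z$ and then never exits $T_z$. In that case $\xi$ passes through $v$. By (N), every nonempty open subset of $\widehat\partial T$ has positive probability.

**Bounded harmonic functions.** For an integer $m$, let $\Lambda_m$ be the union of the integer intervals $[r_j,r_{j+1})$ for which $D_j\le m$. By Lemma 2 and the strong law, almost surely each $\Lambda_m$ has density
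$$\mathbf E[\ell_1\mathbf 1_{\{D_1\le m\}}]\big/\mathbf E[\ell_1].$$
This density tends to $1$ as $m\to\infty$. Fix a tree for which these statements, and those above, hold $P_\rho$-almost surely. Let $A$ be any invariant event.

A nonnegative harmonic function $u$ satisfies $u(y)\le\deg(x)\,u(x)$ whenever $x$ and $y$ are neighbours. Apply this along $\xi$, to both $u_A$ and $1-u_A$. We obtain
$$|u_A(\xi_h)-\mathbf 1_A|\le D_j\,|u_A(V_{r_j})-\mathbf 1_A|\qquad\text{for }r_j\le h<r_{j+1}.$$
By (7), it follows that $u_A(\xi_h)\to\mathbf 1_A$ as $h\to\infty$ within each $\Lambda_m$. Since $0\le u_A\le1$ and the densities tend to $1$,
$$\mathbf 1_A=\lim_{n\to\infty}\frac1n\sum_{h<n}u_A(\xi_h)\qquad P_\rho\text{-a.s.}$$
So the indicator of every invariant event is almost surely a Borel function of $\xi$.

It is then also almost surely a Borel function of $\widehat\xi$. Indeed, the projection $\gamma\mapsto\widehat\gamma$ is injective outside the countable set of rays bordering gaps, which $\xi$ almost surely avoids. It is continuous by (N), so it maps cylinder sets to compact sets. Its inverse is therefore Borel outside a countable set.

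Now let $\varphi$ be bounded and harmonic, and put $\Phi=\limsup_n\varphi(X_n)$. The events $\{\Phi>b\}$, $b\in\mathbb Q$, are invariant. Hence $\Phi=g(X_\infty)$ holds $P_\rho$-almost surely, for some bounded Borel function $g$. This identity is itself an invariant event, so it holds almost surely under every $P_x$. By bounded martingale convergence,
$$\varphi(x)=E_x[\Phi]=E_x[g(X_\infty)].\qquad∎$$

## 6. Geodesics

We prove (C), using only (1). By Jensen's inequality,
$$\mathbf E\sum_n(2n+1)\sqrt{e_n(T)}\le\sum_n(2n+1)a^{n/2}<\infty .$$
So, $\mathbf P$-almost surely,
$$\delta_k:=\sum_{n\ge k}(2n+1)\sqrt{e_n(T)}\longrightarrow0\qquad\text{as }k\to\infty .$$
Fix such a tree and a graph $M$ as in (C). This includes $M=\mathcal C$, drawn with $L_n$ on the circle of radius $n$. Levels always refer to $T$, and geodesics to $M$.

Any two vertices of $L_n$ are at distance at most $2n$ in $M$. A geodesic therefore contains at most $2n+1$ vertices of $L_n$. The random ray of Section 2 passes through each of them with probability at most $\sqrt{e_n(T)}$. By a union bound:

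> **(G)** A geodesic that avoids $L_0\cup\dots\cup L_{k-1}$ meets the random ray with probability at most $\delta_k$.

**Weak anchored hyperbolicity.** Choose $k$ with $\delta_k<1/3$. A geodesic triangle surrounding $\rho$ meets every ray of $T$. So one of its three sides meets the random ray with probability at least $1/3$. By (G), this side contains a vertex of level less than $k$. That vertex is within distance $k$ of $\rho$.

**A bi-infinite geodesic.** Since $e_n(T)\to0$, some level contains four vertices with infinite subtrees. Call them $x_1,x_2,x_3,x_4$, in cyclic order. Choose $k$ with
$$\delta_k<\min\big(w_T(x_2),w_T(x_4)\big).$$
Fix rays $\gamma$ through $x_1$ and $\gamma'$ through $x_3$. For $n\ge|x_1|$, let $\Gamma_n$ be a geodesic from $\gamma_n$ to $\gamma'_n$.

Suppose that $\Gamma_n$ avoids $L_0\cup\dots\cup L_{k-1}$. By (G), some ray through $x_2$ and some ray through $x_4$ both avoid $\Gamma_n$. But the union of these two rays separates $T_{x_1}$ from $T_{x_3}$ in the plane, which is a contradiction.

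So every $\Gamma_n$ meets the finite set $L_0\cup\dots\cup L_{k-1}$, and infinitely many of them pass through the same vertex $o$. Parametrize these so that they are at $o$ at time $0$. Since $M$ is locally finite, the distances from $o$ to both endpoints tend to infinity, and a diagonal argument gives a subsequence that converges pointwise. Its limit is a bi-infinite geodesic. ∎
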